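\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bP}{\overline{\mathscr{P}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Div}{div}

\title[Dyadic training schemes without box constraints]{Dyadic partition-based training schemes for TV denoising without box constraints}
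\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space-dependent weight for total variation (TV) denoising can be trained on a noisy/clean image pair by optimizing one parameter on each cell of a dyadic partition, and then optimizing the partition. Davoli, Ferreira, Fonseca, and Iglesias proved that, in the plane, an optimal partition exists when the parameters obey a box constraint. We remove this constraint. We show that a finite optimal partition exists for an open and dense set of training pairs in $L^2\times L^2$, and that an optimal partition exists for every pair once infinitely many cells are allowed. Finite optimal partitions do not always exist: we construct smooth data, satisfying the usual conditions for positive optimal parameters on every dyadic square, for which each finite partition is improved by one more subdivision. We also characterize the constraints that yield finite optimal partitions for all data, and we find the sharp order of the error made by stopping at a given depth. The existence results hold in every dimension $n\ge2$ for noisy images in $L^n$, and for $n\ge3$ existence can fail below this exponent.
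\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model of Rudin, Osher, and Fatemi \cite{ROF} restores a noisy image $u_\eta$, defined on a domain $Q$, by minimizing
\[
\int_Q|u_\eta-u|^2\dd x+\alpha\,TV(u,Q).
\]
The quality of the result depends strongly on the parameter $\alpha$. When a clean version $u_c$ of the image is available for training, one may select the $\alpha$ whose reconstruction is closest to $u_c$. Such bilevel problems were studied in \cite{DS,KP}, and conditions for the optimal parameter to be positive were found in \cite{DSV} (see also \cite{EGS}).

Since different regions of an image call for different amounts of smoothing, it is natural to replace $\alpha$ by a weight. Optimal weights are usually obtained from a compactness requirement imposed in advance, such as an $H^1$ penalty \cite{CDS} or a common modulus of continuity \cite{PPRV}. Weights that may vanish were analyzed in \cite{AJNO}, and in dimension one in \cite{HPR}.

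A different approach, which builds on \cite{Liu}, was developed by Davoli, Ferreira, Fonseca, and Iglesias \cite{DFFI}. There the weight is constant on the cells of a dyadic partition, and the partition is itself learned. To describe it, let $Q=(0,1)^n$ with $n\ge2$, and let $\sP$ be the class of finite partitions of $Q$ into dyadic cubes. Fix a training pair
\[
(u_\eta,u_c)\in X:=L^n(Q)\times L^2(Q)
\]
and a nonempty closed set $A\subset[0,\infty)$ of admissible parameters.

\medskip\noindent\textbf{Weighted-TV learning scheme with parameters in $A$.}
\begin{description}
\item[Level 3] For each dyadic cube $L$, let $\alpha_L$ be the smallest minimizer over $A$ of
\[
I_L(\alpha):=\int_L|u_c-u_{\alpha,L}|^2\dd x,\qquad
u_{\alpha,L}:=\argmin_{u\in L^2(L)}\Big\{\int_L|u_\eta-u|^2\dd x+\alpha TV(u,L)\Big\},
\]
where $u_{0,L}:=u_\eta$.
\item[Level 2] For each $\sL\in\sP$, set
\[
\omega_\sL:=\sum_{L\in\sL}\alpha_L\chi_L,\qquad
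u_\sL:=\argmin_{u\in L^2(Q)}\Big\{\int_Q|u_\eta-u|^2\dd x+TV_{\omega_\sL}(u)\Big\}.
\]
\item[Level 1] Minimize $J(\sL):=\int_Q|u_c-u_\sL|^2\dd x$ over $\sL\in\sP$.
\end{description}
The weighted variation $TV_\omega$ is recalled in Section~\ref{s:glo}. The scheme as first formulated in \cite{DFFI} corresponds to $A=[0,\infty)$, and we call it \emph{unconstrained}.

The main theorem of that paper \cite[Theorem~1.5]{DFFI} states that Level~1 has a solution if $n=2$ and $A=[c_0,1/c_0]$ with $c_0\in(0,1)$. Under this box constraint all small squares receive the same parameter $c_0$, so only finitely many weights compete. The unconstrained scheme is treated in \cite[Theorem~1.4(b)]{DFFI} under two assumptions. The first is a stopping criterion, that is, a reduction of Level~1 to finitely many partitions. The second is that the cells of these partitions satisfy the conditions of \cite{DSV},
\begin{equation}\label{e:cond}
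TV(u_c,L)<TV(u_\eta,L),\qquad \|u_\eta-u_c\|_{L^2(L)}<\|[u_\eta]_L-u_c\|_{L^2(L)},
\end{equation}
where $[\,\cdot\,]_L$ is the average on $L$. We are not aware of later work on the solvability of the unconstrained scheme.

Our main result is that, for generic data, neither a box constraint nor an assumed stopping criterion is needed. Let $\sP_k\subset\sP$ be the finite class of partitions whose cubes have side at least $2^{-k}$. Let $\bP\supset\sP$ be the class of \emph{all} families of pairwise disjoint dyadic cubes. These may be infinite and need not cover $Q$. The formulas for $\omega_\sL$, $u_\sL$, and $J$ extend to $\bP$, the weight being zero on the uncovered set.

\begin{theorem}[Finite optimal partitions for generic data]\label{t:gen}
There is an open and dense set $\mathcal G\subset X$ such that the unconstrained scheme has an optimal partition $\sL\in\sP$ for every training pair in $\mathcal G$. More precisely, each point of $\mathcal G$ admits a neighborhood and an integer $N$ such that, for all data in this neighborhood, $J$ attains its minimum over $\bP$ and every minimizer belongs to $\sP_N$.
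\end{theorem}

For arbitrary data, a solution exists in $\bP$. This class adds only the limits of the original reconstructions.

\begin{theorem}[Optimal partitions for all data]\label{t:all}
Consider the unconstrained scheme with any $(u_\eta,u_c)\in X$.
\begin{itemize}
\item[(a)] The set $\{u_\sL:\sL\in\bP\}$ is compact in $L^2(Q)$ and is the closure of $\{u_\sL:\sL\in\sP\}$. In particular, $J$ attains its minimum over $\bP$, and $\min_{\bP}J=\inf_\sP J$.
\item[(b)] If $n=2$, $u_\eta\in BV(Q)$, and both images are bounded, then, with an absolute constant $C$,
\begin{equation}\label{e:rate}
\min_{\sP_k}J-\inf_\sP J\le C\big(\|u_\eta\|_\infty+\|u_c\|_\infty\big)\,TV(u_\eta,Q)\,2^{-k}.
\end{equation}
\end{itemize}
\end{theorem}

One would like to have finite optimal partitions for all data, or at least for data that satisfy \eqref{e:cond} on every cube. Both statements are false.

\begin{theorem}[Nonexistence of finite optimal partitions]\label{t:non}
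For every $\theta\in(\frac12,1)$ there is $u_\eta\in C^\infty(\overline Q)$ such that the pair $(u_\eta,u_c):=(u_\eta,\theta u_\eta)$ satisfies \eqref{e:cond} on every dyadic cube and has the following property. In the unconstrained scheme, every $\sL\in\sP$ is strictly improved by subdividing its cube at the origin.
\end{theorem}

The comment preceding \cite[Theorem~1.5]{DFFI} mentions \eqref{e:cond} as a condition for existence. Theorem~\ref{t:non} shows that this must be understood together with the stopping criterion, which does not follow from \eqref{e:cond}. The next result identifies the part of the box constraint that is needed if all data are to be covered.

\begin{theorem}[Constraints that yield finite optimal partitions]\label{t:A}
The following are equivalent:
\begin{itemize}
\item[(a)] $J$ attains its minimum over $\sP$ for every training pair in $X$;
\item[(b)] $J$ attains its minimum over $\sP$ for every training pair in $C^\infty(\overline Q)\times C^\infty(\overline Q)$;
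\item[(c)] $0\notin A$ or $A=\{0\}$.
\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) contains \cite[Theorem~1.5]{DFFI} and is proved by the same argument; the converse is new. Finally, Theorem~\ref{t:all} is sharp in three respects.

\begin{proposition}\label{p:sharp}
Consider the unconstrained scheme.
\begin{itemize}
\item[(a)] For each $\delta\in(0,1)$ there are smooth data for which every minimizer in $\bP$ covers a set of measure less than $\delta$.
\item[(b)] Let $n=2$. There is $c>0$ such that, for each $k$, some pair with $\|u_\eta\|_\infty,\|u_c\|_\infty,TV(u_\eta,Q)\le1$ makes the left-hand side of \eqref{e:rate} at least $c\,2^{-k}$.
\item[(c)] Let $n\ge3$. There are $u_\eta\in\bigcap_{p<n}L^p(Q)$ and $u_c\in C^\infty(\overline Q)$ for which Levels~2 and~3 are well posed but $J$ has no minimizer in $\bP$, nor in $\sP$.
\end{itemize}
\end{proposition}

The main tool is Proposition~\ref{p:cut}: setting the weight to zero on an interface changes the reconstruction, in $L^1$, by at most the integral of the weight over that interface. No positive lower bound on the weight is required. The proof adapts the truncation argument for completely accretive operators of B\'enilan and Crandall \cite{BC}, which was applied to the total variation in \cite{ABCM}. For Theorem~\ref{t:gen}, we perturb the data strongly on thin layers along a dyadic grid. These layers almost decouple the cells of the grid, and the perturbation makes subdivision beyond a fixed depth strictly unfavorable.

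We do not treat the TGV and weighted-fidelity schemes of \cite{DFFI}. Also, density in Theorem~\ref{t:gen} refers to the norm of $X$, and we make no claim for the $BV$ norm.

Section~\ref{s:glo} fixes the notation. Section~\ref{s:ana} examines the three levels of the scheme and proves Theorem~\ref{t:all}. Section~\ref{s:stop} contains the proofs of the remaining results.

\section{Glossary}\label{s:glo}

From now on we write $f:=u_\eta$ and $g:=u_c$. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ denote the $L^p$ norm and the $L^2$ product on $Q$.

The dyadic cubes of \emph{generation} $k\ge0$ are the sets $(2^{-k}z+(0,2^{-k}]^n)\cap Q$ with $z\in\{0,\dots,2^k-1\}^n$. They form the family $\sD_k$, and each has $2^n$ \emph{children} in $\sD_{k+1}$. We write $\ell(L)$ for the side of $L$, $TV(u,L)$ for the total variation of $u$ in the interior of $L$, and $\Pi_kf:=\sum_{L\in\sD_k}[f]_L\chi_L$. The Haar function $h_L$ equals $1$ on the half of $L$ where $x_1$ is smaller, $-1$ on the other half, and $0$ outside $L$.

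We say that $\sL\in\bP$ \emph{splits} a dyadic cube $L$ if $L$ is contained in no member of $\sL$. In that case, every member that meets $L$ is strictly contained in $L$. Note that $\sL\in\sP_k$ exactly when $\sL$ splits no cube of $\sD_k$. The \emph{truncation} $\sL^{(k)}\in\sP_k$ consists of the members of $\sL$ of generation less than $k$ and of the cubes of $\sD_k$ that they do not cover.

A \emph{weight} is a bounded function $\omega:Q\to[0,\infty)$, and $\omega_*$ is its lower semicontinuous envelope. As in \cite{Baldi,Cam,DFFI}, for $u\in L^2(Q)$ we set
\[
TV_\omega(u):=\sup\Big\{\int_Qu\Div\varphi\dd x:\ \varphi\in\mathrm{Lip}_c(Q;\R^n),\ |\varphi|\le\omega\Big\}.
\]
This is a lower semicontinuous seminorm with values in $[0,\infty]$. Hence $E_\omega(u):=\|u-f\|_2^2+TV_\omega(u)$ has a unique minimizer $T_\omega f$, and $T_\omega$ is nonexpansive in $L^2(Q)$. By convexity and homogeneity, $u=T_\omega f$ if and only if
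\begin{equation}\label{e:opt}
2\langle f-u,w\rangle\le TV_\omega(w)\quad\text{for all }w\in L^2(Q),\text{ with equality for }w=u.
\end{equation}
It follows that $\min E_\omega=\|f\|_2^2-\|T_\omega f\|_2^2$, and therefore
\begin{equation}\label{e:mono}
\omega\le\omega'\quad\Longrightarrow\quad\|T_{\omega'}f\|_2\le\|T_\omega f\|_2.
\end{equation}
Moreover, for $0\le t<1$,
\begin{equation}\label{e:ratio}
(1-t)\omega\le\omega'\le(1+t)\omega\quad\Longrightarrow\quad\|T_{\omega'}f-T_\omega f\|_2^2\le\frac{2t}{1-t}\|f\|_2^2.
\end{equation}
Indeed, $E_\omega(T_{\omega'}f)\le\frac{1+t}{1-t}\min E_\omega$, while $E_\omega(w)\ge\min E_\omega+\|w-T_\omega f\|_2^2$ for all $w$. The same facts hold on a cube $L$ with a constant weight $\alpha$. We denote the corresponding operator by $T^L_\alpha$, so that $u_{\alpha,L}=T^L_\alpha f$.

\section{Analysis of the unconstrained learning scheme}\label{s:ana}

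\subsection{On Level 3}

For $f\in L^2(L)$, define
\[
\beta_L(f):=\sup\Big\{2\int_L(f-[f]_L)\,w\dd x:\ w\in L^2(L),\ TV(w,L)\le1\Big\}.
\]
The role of this seminorm as a threshold is well known; see \cite{Meyer} and \cite[Proposition~3.5]{DFFI}.

\begin{lemma}\label{l:3}
Let $L$ be a dyadic cube of side $\ell$, and let $f\in L^2(L)$.
\begin{itemize}
\item[(i)] The map $\alpha\mapsto T^L_\alpha f$ is continuous from $[0,\infty)$ to $L^2(L)$, and $[T^L_\alpha f]_L=[f]_L$.
\item[(ii)] We have $T^L_\alpha f=[f]_L$ if and only if $\alpha\ge\beta_L(f)$. Moreover, $\beta_L(f)\le C_n\|f-c\|_{L^n(L)}$ for all $c\in\R$, where $C_n$ depends only on $n$.
\item[(iii)] For $w\in BV(L)$,
\begin{equation}\label{e:haar}
2\Big|\int_Lh_Lw\dd x\Big|\le\ell\,TV(w,L),
\end{equation}
with equality for $w=h_L$. Hence $T^L_\alpha(a\pm Bh_L)=a\pm(B-\alpha/\ell)_+h_L$ for $a\in\R$ and $B\ge0$.
\end{itemize}
\end{lemma}

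\begin{proof}
Continuity on $(0,\infty)$ follows from \eqref{e:ratio}. Continuity at $0$ follows from $\|T^L_\alpha f-f\|^2_{L^2(L)}\le\|w-f\|^2_{L^2(L)}+\alpha TV(w,L)$ and the density of smooth $w$. Constant $w$ in \eqref{e:opt} give the mean value, and \eqref{e:opt} also gives the first claim in (ii). For the second, write $\int_L(f-[f]_L)w=\int_L(f-c)(w-[w]_L)$ and use H\"older's inequality together with the scale-invariant inequality $\|w-[w]_L\|_{L^{n/(n-1)}(L)}\le C\,TV(w,L)$ \cite[Remark~3.50]{AFP}. Finally, the primitive of $h_L$ in $x_1$ is a tent function of height $\ell/2$ that vanishes at both ends. Integration by parts yields \eqref{e:haar}, and the last formula is checked with \eqref{e:opt}.
\end{proof}

Thus, for data in $X$, the cost $I_L$ is continuous, and it is constant on $[\beta_L(f),\infty)$. So $\alpha_L$ exists for every $A$. In the unconstrained scheme $\alpha_L\le\beta_L(f)$, and consequently
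\begin{equation}\label{e:bL}
\alpha_{L'}\le b_L:=C_n\|f-[f]_L\|_{L^n(L)}\qquad\text{for all dyadic cubes }L'\subset L.
\end{equation}
In particular, $\omega_\sL$ is a weight for every $\sL\in\bP$.

\subsection{On Level 2}

Let $\omega$ be a weight, and let $U:=\{\omega_*>0\}$, which is open. Then
\begin{equation}\label{e:rep}
TV_\omega(u)=\int_U\omega_*\dd|Du|\quad\text{if }u\in BV_{\rm loc}(U),\qquad TV_\omega(u)=\infty\quad\text{otherwise}.
\end{equation}
For strictly positive lower semicontinuous weights on an open set, this is \cite[Theorem~2.1.5]{Cam}, quoted in \cite[Theorem~3.1(iii)]{DFFI}. The general case reduces to that one. Indeed, a continuous field satisfies $|\varphi|\le\omega$ exactly when $|\varphi|\le\omega_*$. Moreover, the fields $(1-t/|\varphi|)_+\varphi$ are Lipschitz and compactly supported in $U$, and their divergences converge to $\Div\varphi$ boundedly and a.e.\ as $t\to0^+$.

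We will repeatedly use three consequences of \eqref{e:rep}.
\begin{itemize}
\item $\|T_\omega f\|_\infty\le\|f\|_\infty$, by truncation.
\item $T_\omega f=f$ a.e.\ on $\{\omega_*=0\}$.
\item (\emph{Decoupling.}) Let $O$ be a finite union of dyadic cubes with $\omega_*=0$ on $Q\cap\partial O$. Then $E_\omega$ is the sum of independent energies on the interior of $O$ and on $Q\setminus\overline O$, and $T_\omega f$ has the same mean as $f$ on $O$. If $O$ is a cube $L$ and $\omega=\alpha$ in its interior, then $T_\omega f=T^L_\alpha f$ on $L$.
\end{itemize}

If $\Sigma$ is the intersection with $Q$ of a finite union of closed faces of dyadic cubes, we call $\omega^\Sigma:=\omega\chi_{Q\setminus\Sigma}$ the weight \emph{cut along} $\Sigma$.

\begin{proposition}[Cutting along an interface]\label{p:cut}
For all $f,\tilde f\in L^2(Q)$,
\[
\|T_\omega f-T_{\omega^\Sigma}\tilde f\|_1\le\|f-\tilde f\|_1+\int_\Sigma\omega_*\dd\Hn.
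\]
\end{proposition}

\begin{proof}
Set $u:=T_\omega f$, $v:=T_{\omega^\Sigma}\tilde f$, and $m:=\int_\Sigma\omega_*\dd\Hn$. Since $\Sigma$ is relatively closed, $(\omega^\Sigma)_*=\omega_*\chi_{Q\setminus\Sigma}$. By \eqref{e:rep}, $u\in BV_{\rm loc}(U)$.

We claim that also $v\in BV_{\rm loc}(U)$. Each point of $U$ has a cubic neighborhood on which $\omega_*$ is bounded away from zero. The hyperplanes containing the faces in $\Sigma$ divide this neighborhood into finitely many open boxes, and $v$ has bounded variation in each of them. The claim follows by gluing along the traces \cite[Corollary~3.89]{AFP}.

For $\delta>0$, let $w:=\max\{-\delta,\min\{u-v,\delta\}\}$. Then
\begin{equation}\label{e:sub}
|D(u-w)|+|D(v+w)|\le|Du|+|Dv|\quad\text{as measures on }U.
\end{equation}
For smooth $u$ and $v$, this holds because $(\nabla(u-w),\nabla(v+w))$ is a permutation of $(\nabla u,\nabla v)$ at a.e.\ point. In general, it follows on open sets $V\Subset U$ by strict approximation and lower semicontinuity, and then on Borel sets by outer regularity.

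On $U\cap\Sigma$ we use instead $|D(u-w)|\le|Du|+|Dw|$. There $|Dw|\le2\delta\Hn$, because both traces of $w$ lie in $[-\delta,\delta]$. Together with \eqref{e:sub} on $U\setminus\Sigma$, this gives
\[
TV_\omega(u-w)+TV_{\omega^\Sigma}(v+w)\le TV_\omega(u)+TV_{\omega^\Sigma}(v)+2\delta m.
\]
We now test the minimality of $u$ with $u-w$ and that of $v$ with $v+w$, and add the two inequalities. The result is
\[
\langle w,u-v-w\rangle\le\langle w,f-\tilde f\rangle+\delta m\le\delta\big(\|f-\tilde f\|_1+m\big).
\]
Since $w(u-v-w)=\delta(|u-v|-\delta)_+$, it remains to divide by $\delta$ and let $\delta\to0^+$.
\end{proof}

\begin{corollary}\label{c:loc}
Let $\sF\subset\sD_k$. Assume that the weights $\omega,\omega'$ agree outside $\bigcup\sF$ and are both at most $r_L$ on each $L\in\sF$. Then, for every $f\in L^2(Q)$,
\[
\|T_\omega f-T_{\omega'}f\|_1\le2\|f-\Pi_kf\|_1+4n\,2^{-k(n-1)}\sum_{L\in\sF}r_L.
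\]
\end{corollary}

\begin{proof}
Cut both weights along the boundaries of the cubes in $\sF$. Let $\tilde f$ equal $\Pi_kf$ on these cubes and $f$ elsewhere. By decoupling, the two cut problems with datum $\tilde f$ have the same solution, which equals $[f]_L$ on each $L\in\sF$. Since $\omega_*,\omega'_*\le r_L$ on $Q\cap\partial L$, two applications of Proposition~\ref{p:cut} conclude the proof.
\end{proof}

\subsection{On Level 1}

Set
\[
e_k:=2^{-k(n-1)}\sum_{L\in\sD_k}\|f-[f]_L\|_{L^n(L)}.
\]
By H\"older's inequality, $\|f-\Pi_kf\|_1\le e_k\le\|f-\Pi_kf\|_n$. Hence $e_k\to0$.

\begin{proposition}\label{p:cont}
Let $A=[0,\infty)$. If $\sL,\sL'\in\bP$ have the same members of generation less than $k$, then
\begin{equation}\label{e:L1}
\|u_\sL-u_{\sL'}\|_1\le(2+4nC_n)\,e_k.
\end{equation}
Moreover, $\|u_\sL-u_{\sL'}\|_2\to0$ as $k\to\infty$, uniformly over all such $\sL,\sL'$.
\end{proposition}

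\begin{proof}
Let $\sF$ consist of the cubes of $\sD_k$ not covered by the common members of generation less than $k$. By \eqref{e:bL}, Corollary~\ref{c:loc} applies with $r_L=b_L$, which gives \eqref{e:L1}.

Next, let $F$ be the truncation of $f$ at the levels $\pm M$. We apply Corollary~\ref{c:loc} to the datum $F$, keeping the same weights. Using nonexpansiveness and the bound $\|T_\omega F\|_\infty\le M$, we obtain
\[
\|u_\sL-u_{\sL'}\|_2\le2\|f-F\|_2+\big(2M\,(2\|F-\Pi_kF\|_1+4nC_ne_k)\big)^{1/2}.
\]
Let first $k\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Any sequence $(\sL_m)$ in $\bP$ has a subsequence along which, for each dyadic cube $L$, the truth of ``$L\in\sL_m$'' is eventually constant. The cubes that eventually belong to $\sL_m$ form a family $\sL\in\bP$, and $u_{\sL_m}\to u_\sL$ in $L^2(Q)$ by Proposition~\ref{p:cont}. The same proposition gives $u_{\sL^{(k)}}\to u_\sL$ for every $\sL\in\bP$. This proves (a).

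If $n=2$, the Poincar\'e inequality $\|f-[f]_L\|_{L^2(L)}\le C\,TV(f,L)$ gives $e_k\le C2^{-k}TV(f,Q)$. For a minimizer $\sL\in\bP$, we have
\[
J(\sL^{(k)})-J(\sL)\le2(\|f\|_\infty+\|g\|_\infty)\,\|u_{\sL^{(k)}}-u_\sL\|_1,
\]
so (b) follows from \eqref{e:L1}.
\end{proof}

\section{Stopping criteria and box constraint}\label{s:stop}

\subsection{A stopping criterion for generic data}

The parameters $\alpha_L$ need not depend continuously on the data, since $I_L$ may have several minimizers. We therefore call $(\tilde\alpha_L)_L$ a \emph{selection} for $(f,g)$ if each $\tilde\alpha_L$ minimizes $I_L$ over $[0,\infty)$ and satisfies $\tilde\alpha_L\le\beta_L(f)$. Each selection defines weights $\tilde\omega_\sL$ and a cost $\tilde J$ on $\bP$, as in Levels~2 and~1.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
By Theorem~\ref{t:all}, minimizers over $\bP$ always exist. It thus suffices to find a dense set of pairs, each having a neighborhood in which all minimizers belong to a fixed class $\sP_N$. The set $\mathcal G$ is then the union of these open neighborhoods.

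\medskip\noindent\emph{Step 1. Construction of the data.}
By density, we may start from a pair $(f_0,g_0)$ that is constant on each cube of some $\sD_K$. We call these cubes \emph{cells}. Let $M:=\|g_0\|_\infty$ and fix $q\ge2$. A cube of $\sD_{K+q}$ is a \emph{boundary cube} if its closure meets the boundary of the cell containing it, and an \emph{inner cube} otherwise. The union $\Gamma$ of all boundary cubes has measure at most $2n2^{-q}$.

For $N>K+q$, let $\sigma_N(x):=\operatorname{sign}\cos(2^N\pi x_1)$. This function equals $\pm h_L$ on each $L\in\sD_N$, and it does not jump across the faces of these cubes. Set
\begin{gather*}
B:=(4n+2)(M+1),\qquad\eps:=2^{-nq},\\
f:=f_0+B\sigma_N\chi_\Gamma+\eps\sum_{R\text{ inner}}h_R,\qquad g:=g_0+\sigma_N\chi_\Gamma.
\end{gather*}
As $q\to\infty$, $(f,g)\to(f_0,g_0)$ in $X$, uniformly in $N$. We now fix $q$; constants below may depend on everything except $N$, the selection, and the partition. Since $f$ is constant on the cubes of $\sD_{N+1}$, every selection vanishes on the cubes of generation greater than $N$.

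In Steps~2--4 we show that, for $N$ large and for every selection, no minimizer of $\tilde J$ splits a cube of $\sD_N$. When working in one cell, we denote by $a$ and $b$ the values of $f_0$ and $g_0$ there.

\medskip\noindent\emph{Step 2. For $N$ large, $\tilde\alpha_L\le C2^{-N}$ whenever $L$ is contained in a cell and meets $\Gamma$.}
If $L\subset\Gamma$, then either $f$ is constant on $L$ or $L$ is a union of cubes of $\sD_N$. In both cases $\beta_L(f)\le B2^{-N}$, by \eqref{e:haar}.

Otherwise, $L$ is one of finitely many cubes of generation less than $K+q$. It contains a boundary cube, so $|L\cap\Gamma|\ge\eps|L|$. As $f$, $T^L_\alpha f$, and $g$ have means $a$, $a$, and $b$ on $L$, minimizing $I_L$ amounts to minimizing
\[
d(\alpha):=\|T^L_\alpha(f-a)-\sigma_N\chi_\Gamma\|^2_{L^2(L)}.
\]
Take first $\alpha=(B-1)2^{-N}$. By \eqref{e:opt} and \eqref{e:haar}, $T^{L'}_\alpha(B\sigma_N)=\sigma_N$ on each boundary cube $L'$. Cutting the weight $\alpha\chi_L$ along the faces of the cubes of $\sD_{K+q}$, we deduce from Proposition~\ref{p:cut} that
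\[
\|T^L_\alpha(B\sigma_N\chi_\Gamma)-\sigma_N\chi_\Gamma\|_{L^1(L)}\le C2^{-N}.
\]
Both functions are bounded by $B$, so their $L^2$ distance also tends to zero. By nonexpansiveness, $\min d\le\eps^2|L|+o(1)$ as $N\to\infty$.

On the other hand, for any $\alpha>0$, the function $u=T^L_\alpha(f-a)$ satisfies $\alpha TV(u,L)\le\|f-a\|^2_{L^2(L)}\le B^2$. Applying \eqref{e:haar} on each cube of $\sD_N$ in $L\cap\Gamma$, we get
\[
d(\alpha)\ge|L\cap\Gamma|-2\int_{L\cap\Gamma}\sigma_Nu\dd x\ge\eps|L|-2^{-N}B^2/\alpha.
\]
Since $\eps^2<\eps$, every minimizer of $d$ is at most $C2^{-N}$ when $N$ is large.

\medskip\noindent\emph{Step 3. A minimizer splits no cube $L\in\sD_N$ with $L\subset\Gamma$.}
Suppose that $\sL$ splits such a cube, and let $\ell=2^{-N}$. Form $\sL'$ by removing the members of $\sL$ contained in $L$ and adding $L$. The weights $\omega:=\tilde\omega_\sL$ and $\omega':=\tilde\omega_{\sL'}$ agree outside $L$. On $L$ we have $\omega=0$ and, by Lemma~\ref{l:3}(iii), $\omega'=(B-1)\ell$.

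Let $u:=T_\omega f$ and $u':=T_{\omega'}f$, and let $v$ be the solution for $\omega'$ cut along $\partial L$. By decoupling, $v=u$ outside $L$, whereas $u=a+B\sigma_N$ and $v=a+\sigma_N$ on $L$. Hence \eqref{e:mono} and Proposition~\ref{p:cut} give
\begin{gather*}
\|u'\|_2^2\le\|v\|_2^2=\|u\|_2^2-(B^2-1)\ell^n,\\
\|u'-u\|_1\le\|u'-v\|_1+\|v-u\|_1\le(2n+1)(B-1)\ell^n.
\end{gather*}
Since $\|g\|_\infty\le M+1$, the choice of $B$ yields
\[
\tilde J(\sL')-\tilde J(\sL)=\|u'\|_2^2-\|u\|_2^2-2\langle u'-u,g\rangle\le-(B^2-1)\ell^n+B(B-1)\ell^n<0.
\]

\medskip\noindent\emph{Step 4. For $N$ large, a minimizer splits no cube of $\sD_N$ outside $\Gamma$.}
If $\sL$ splits such a cube, it also splits the inner cube $R_0$ and the cell $P$ that contain it. Then $\omega:=\tilde\omega_\sL$ vanishes on $R_0$, because $f$ is constant on the children of $R_0$.

Let $O$ be the union of those inner cubes of $P$ that are not contained in a member of $\sL$ meeting $\Gamma$. Then $R_0\subset O$, and every member of $\sL$ is either contained in $O$ or disjoint from it. Each point of $P\setminus O$ is uncovered or lies in a member of $\sL$ that is contained in $P$ and meets $\Gamma$. So $\omega\le C2^{-N}$ on $P\setminus O$, by Step~2.

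Form $\sL'$ by replacing the members contained in $O$ with the inner cubes that make up $O$, and set $\omega':=\tilde\omega_{\sL'}$. On each such inner cube $R$, Lemma~\ref{l:3} gives $\tilde\alpha_R=\beta_R(f)=\eps\ell(R)$. Let $v$ and $v'$ be the solutions for $\omega$ and $\omega'$ cut along $\partial O$. Since $\overline O$ lies in the interior of $P$, we have $\omega_*,\omega'_*\le C2^{-N}$ on $\partial O$, and therefore
\[
\|T_\omega f-v\|_1+\|T_{\omega'}f-v'\|_1\le C2^{-N}.
\]
By decoupling, $v=v'$ outside $O$. On $O$, we have $g=b$, and $v'=a$ by \eqref{e:opt} and \eqref{e:haar}. The function $v$ has mean $a$ on $O$ and equals $a+\eps h_{R_0}$ on $R_0$. Thus
\[
\|v-g\|_2^2-\|v'-g\|_2^2=\|v-a\|^2_{L^2(O)}\ge\eps^2|R_0|.
\]
All functions involved are bounded independently of $N$. Hence $\tilde J(\sL)-\tilde J(\sL')\ge\eps^2|R_0|-C2^{-N}$, which is positive for $N$ large.

\medskip\noindent\emph{Step 5. Stability.}
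Fix such an $N$ and the corresponding pair $(f,g)$. Suppose, by contradiction, that $(f^m,g^m)\to(f,g)$ in $X$ and that the associated costs $J^m$ have minimizers $\sL_m\notin\sP_N$. By Lemma~\ref{l:3}(ii), the associated parameters satisfy
\[
\alpha^m_L\le\beta_L(f^m)\le\beta_L(f)+C_n\|f^m-f\|_n.
\]
Along a subsequence, $\alpha^m_L\to\tilde\alpha_L$ for every $L$. By nonexpansiveness and Lemma~\ref{l:3}(i), the limit is a selection for $(f,g)$. Since $\beta_L(f)=0$ on cubes of generation greater than $N$, the associated weights satisfy
\[
\sup_{\sL\in\bP}\ \sup_Q|\omega^m_\sL-\tilde\omega_\sL|\to0.
\]
Moreover, $\tilde\omega_\sL$ ranges over a finite set of weights, each of them constant on the cubes of $\sD_N$.

Let $Z:=\{\tilde\omega_\sL=0\}$. We apply Corollary~\ref{c:loc} with $k=N+1$, noting that $\Pi_{N+1}f=f$. It shows that replacing $\omega^m_\sL$ by $\omega^m_\sL\chi_{Q\setminus Z}$ changes $T_{\omega^m_\sL}f$ by $o(1)$ in $L^1$, and hence in $L^2$ because $f$ is bounded. By \eqref{e:ratio}, replacing the latter weight by $\tilde\omega_\sL$ also causes a change of $o(1)$ in $L^2$. Both errors are uniform in $\sL$. Using nonexpansiveness once more, we conclude that $J^m\to\tilde J$ uniformly on $\bP$.

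As $\tilde J$ takes finitely many values, $\sL_m$ minimizes $\tilde J$ for $m$ large. Steps~3 and~4 then give $\sL_m\in\sP_N$, a contradiction.
\end{proof}

\subsection{Smooth data without a stopping criterion}

Let $S_j\in\sD_j$ be the cube with a vertex at the origin, so that $S_{j+1}$ is a child of $S_j$. Let $H_j$ be the child of $S_j$ opposite to $S_{j+1}$, and let $\sM_j$ be the family of the remaining $2^n-2$ children. Since $n\ge2$, of any two children of $S_j$ that share a face, at least one belongs to $\sM_j$.

\begin{lemma}\label{l:gap}
Let $\theta\in(0,1)$ and $h:=h_{H_0}$. Then $\gamma:=\inf_{\alpha\ge0}\|T^Q_\alpha h-\theta h\|_2>0$.
\end{lemma}

\begin{proof}
The infimum is attained, by Lemma~\ref{l:3}. Suppose that $T^Q_\alpha h=\theta h$; then $\alpha>0$. By \eqref{e:opt},
\[
2(1-\theta)\langle h,w\rangle\le\alpha TV(w,Q)\quad\text{for all }w,
\]
with equality for $w=h$. Write $h=h^+-h^-$ in terms of its positive and negative parts. Since $TV(h,Q)=TV(h^+,Q)+TV(h^-,Q)$, equality also holds for $w=h^+$ and $w=-h^-$. The left-hand side is the same in these two cases, so $TV(h^+,Q)=TV(h^-,Q)$. This is false: $h^+$ and $h^-$ are characteristic functions of congruent boxes, and the second box has one more face on $\partial Q$ than the first.
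\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:non}]
\emph{Step 1. The data.}
For a cube $L$ with interior $\prod_i(p_i,q_i)$, set $d_L(x):=\prod_i(x_i-p_i)(q_i-x_i)$. For $\rho>0$, define
\[
\phi:=e^{-\rho/d_{H_0}}\tanh\Big(\frac{3/4-x_1}{\rho}\Big)\ \text{ inside }H_0,\qquad
\psi:=e^{-1/d_L}\ \text{ inside each }L\in\sM_0,
\]
and extend both functions by zero. They are smooth on $\R^n$, bounded by $1$, and real analytic and nonconstant inside the respective cubes. Choose $\rho$ so small that $\|\phi-h_{H_0}\|_2\le\gamma/10$.

For $0<\tau\le\min\{\gamma/10,2^{-n}\}$, to be fixed below, set $\eps_j:=\tau^{(j+1)^2}$ and
\[
f(x):=\sum_{j\ge0}\big(\eps_j\phi(2^jx)+\eps_{j+1}^3\psi(2^jx)\big),\qquad g:=\theta f.
\]
The series converges with all derivatives, $|f|\le1$, and $f$ is nonconstant on every dyadic cube $L$. This gives the first inequality in \eqref{e:cond}. The second follows from
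\[
\|[f]_L-g\|^2_{L^2(L)}-\|f-g\|^2_{L^2(L)}=(2\theta-1)\|f-[f]_L\|^2_{L^2(L)}>0.
\]

\medskip\noindent\emph{Step 2. The local gain.}
Let $F:=\eps_jh_{H_j}$ and $\lambda:=\eps_j|S_j|^{1/2}$. Since $|f|\le\tau\eps_j$ on $S_j\setminus H_j$, we have $\|f-F\|_{L^2(S_j)}\le\gamma\lambda/5$. By Lemma~\ref{l:gap}, scaling, and nonexpansiveness,
\[
(\min I_{S_j})^{1/2}\ge\gamma\lambda-2\|f-F\|_{L^2(S_j)}\ge\tfrac35\gamma\lambda.
\]
On each child $L$ of $S_j$ there is an $\alpha$ with $T^L_\alpha F=\theta F$, by Lemma~\ref{l:3}(iii). Thus $\min I_L\le4\|f-F\|^2_{L^2(L)}$. Summing over the children, we obtain
\begin{equation}\label{e:gain}
\min I_{S_j}-\sum_{L\text{ child of }S_j}\min I_L\ge\Big(\frac9{25}-\frac4{25}\Big)\gamma^2\lambda^2=\frac{\gamma^2}5\,\eps_j^2\,2^{-jn}.
\end{equation}

\medskip\noindent\emph{Step 3. The global gain.}
Every $\sL\in\sP$ has exactly one member of the form $S_j$. Let $\sL'$ be obtained by replacing it with its children. We cut $\omega_\sL$ along $\partial S_j$, and $\omega_{\sL'}$ along the boundaries of all children of $S_j$.

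If $j\ge1$, every point of $Q\cap\partial S_j$ lies in the closure of a cube of $\sM_{j-1}$. That cube is a union of members of $\sL$, and $|f|\le\eps_j^3$ on it. Every other point of the second cut lies in the closure of a cube of $\sM_j$, on which $|f|\le\eps_{j+1}^3$. By \eqref{e:bL}, the envelopes of the two weights are therefore at most $C\eps_j^3$ on the respective cuts, where $C$ depends only on $n$. By Proposition~\ref{p:cut} and $|f|\le1$, cutting changes each of the two costs by at most $C\eps_j^3$.

The two cut problems have the same solution outside $S_j$. Their costs on $S_j$ are the two terms on the left of \eqref{e:gain}. Since $\eps_j2^{jn}\le\tau$, we conclude that
\[
J(\sL)-J(\sL')\ge\frac{\gamma^2}5\eps_j^22^{-jn}-C\eps_j^3\ge\eps_j^22^{-jn}\Big(\frac{\gamma^2}5-C\tau\Big).
\]
This is positive for all $j$ once $\tau$ is small.
\end{proof}

\subsection{Other constraints and sharpness}

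Fix nonzero functions $G,\Psi\in C_c^\infty(Q)$, supported in the interiors of two different children of $Q$, with $\int_Q\Psi\dd x=0$. We denote by $G^L$ and $\Psi^L$ their transplants to a dyadic cube $L$ by translation and dilation of the variable. The next lemma says that a constant weight cannot both keep the signal $G^L$ and remove the noise $\Psi^L$.

\begin{lemma}\label{l:inc}
There is $\kappa=\kappa(G,\Psi)>0$ such that, if $f=G^L+\Psi^L$ on $L$ and $\omega$ is constant on $L$, then $\|T_\omega f-G^L\|^2_{L^2(L)}\ge\kappa|L|$.
\end{lemma}

\begin{proof}
We only use perturbations of $u:=T_\omega f$ that are compactly supported in the interior of $L$. After rescaling, we may thus assume that $L=Q$, with some constant weight $\alpha\ge0$. Let $\delta:=\|u-G\|_2$ and suppose that $\delta$ is small. The perturbation $u+t\Psi$, with $t\to0^+$, gives
\[
\alpha TV(\Psi,Q)\ge2\langle f-u,\Psi\rangle\ge2\|\Psi\|_2^2-2\delta\|\Psi\|_2.
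\]
Hence $\alpha\ge c>0$, and in particular $u\in BV(Q)$.

Take $\zeta\in C_c^\infty(Q;[0,1])$ with $\zeta=1$ near the support of $G$ and $\zeta=0$ on the support of $\Psi$. The perturbation $(1-t\zeta)u$, with $t\to0^+$, gives
\[
\alpha\int_Q\zeta\dd|Du|\le\alpha\int_Q|u||\nabla\zeta|\dd x+2\langle G-u,\zeta u\rangle\le C(\alpha+1)\delta,
\]
because $G=0$ wherever $\nabla\zeta\ne0$. On the other hand,
\[
\|\nabla G\|_\infty\int_Q\zeta\dd|Du|\ge-\int_Qu\,\Delta G\dd x\ge\|\nabla G\|_2^2-C\delta.
\]
Therefore $\alpha\le C\delta$. Together with $\alpha\ge c$, this bounds $\delta$ from below.
\end{proof}

Given $\delta\in(0,1)$, we choose pairwise disjoint dyadic cubes $L_j$, $j\ge1$, with sides $\ell_j\le\delta4^{-j}$, such that every dyadic cube meets one of them. To do so, enumerate the dyadic cubes and place $L_j$ inside the first one that is disjoint from $L_1,\dots,L_{j-1}$. For numbers $s_j,t_j>0$, consider
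\begin{equation}\label{e:data}
g:=\sum_js_jG^{L_j},\qquad f:=g+\sum_jt_j\Psi^{L_j}.
\end{equation}
Let $f^k,g^k$ be the partial sums over the cubes $L_j$ of generation less than $k$. Let $\sL_k\in\sP$ consist of the children of these cubes and of the cubes of $\sD_k$ that they do not cover.

\begin{proof}[Proof of Theorem~\ref{t:A} and Proposition~\ref{p:sharp}(a)]
The implication (a)$\Rightarrow$(b) is clear, and so is (a) when $A=\{0\}$. If $c_0:=\min A>0$, we argue as in \cite[Theorem~3.6]{DFFI}. By Lemma~\ref{l:3}(ii) and the absolute continuity of $\int|f|^n\dd x$, there is a $k$ such that $\beta_L(f)\le c_0$ on all cubes of generation at least $k$. On these cubes $\alpha_L=c_0$. Hence $\omega_\sL=\omega_{\sL^{(k)}}$ for all $\sL\in\sP$, and (a) follows.

Assume now that (c) fails, so that $A$ contains $0$ and some $\bar\alpha>0$. In \eqref{e:data}, take $s_j$ and $t_j$ so small that $f,g\in C^\infty(\overline Q)$ and $\beta_{L_j'}(f)\le\bar\alpha$, where $L'_j$ is the child of $L_j$ carrying $\Psi^{L_j}$. On the child carrying $G^{L_j}$ we have $f=g$, so its parameter is $0$. On $L'_j$ we have $g=0$ and $[f]_{L'_j}=0$, so $\alpha_{L'_j}\ge\beta_{L'_j}(f)$. Consequently, with $\omega=\omega_{\sL_k}$ and the sum taken over the $L_j$ of generation less than $k$,
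\begin{equation}\label{e:cal}
2\langle f^k-g^k,w\rangle\le\sum_j\alpha_{L'_j}TV(w,L'_j)\le TV_\omega(w)\quad\text{for all }w\in L^2(Q).
\end{equation}
Both ends vanish for $w=g^k$. Thus $T_\omega f^k=g^k$ by \eqref{e:opt}, and
\[
J(\sL_k)^{1/2}\le\|f-f^k\|_2+\|g-g^k\|_2\to0.
\]
So $\inf_\sP J=0$. If $J(\sL)=0$, then Lemma~\ref{l:inc}, applied to $(s_jG,t_j\Psi)$, shows that no member of $\sL$ contains any $L_j$. Hence each member is contained in some $L_j$, and $\sL$ covers a set of measure at most $\sum_j\ell_j^n<\delta$. In particular, $\sL\notin\sP$, so (b) fails. For $A=[0,\infty)$, this also proves Proposition~\ref{p:sharp}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(b)]
Normalize $G$ and $\Psi$ so that $\|G+\Psi\|_\infty\le1$ and $TV(G+\Psi,Q)\le1$. Let $g:=\sum_LG^L$ and $f:=g+\sum_L\Psi^L$, where $L$ runs over the $2^k$ squares of $\sD_k$ along one side of $Q$. These data satisfy the required bounds. Arguing as in \eqref{e:cal}, we get $J(\sD_{k+1})=0$. Every $\sL\in\sP_k$ has a weight that is constant on each of these squares, so Lemma~\ref{l:inc} gives $J(\sL)\ge2^k\kappa4^{-k}=\kappa2^{-k}$.
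\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(c)]
In \eqref{e:data}, take $t_j:=1/\ell_j$. Take $s_j$ so small that $g\in C^\infty(\overline Q)$ and $2s_j\|G\|_2\le t_j\|\Psi\|_2$. Let $Y$ be the set of points of $(0,1)^{n-1}$ that lie in the projection of no $\overline{L_j}$ along the $x_1$-axis. It has positive measure, since $\sum_j\ell_j^{n-1}<1$. Define
\[
Z:=(0,1)\times Y,\qquad c:=\frac{\|\Psi\|_2^2}{TV(\Psi,Q)},\qquad\xi:=c\,h_Q\chi_Z,
\]
and take $\hat f:=f+\xi$ as the noisy image and $g$ as the clean one. Since $\sum_j\ell_j^{n-p}<\infty$ for $p<n$, we have $\hat f\in\bigcap_{p<n}L^p(Q)\subset L^2(Q)$.

We first check that Levels~2 and~3 are well posed. If $L$ lies in some $L_j$, then $\beta_L(\hat f)\le C_n\|\hat f\|_{L^n(L_j)}\le C$. Otherwise, $L$ contains some $L_j$, and on $L$ we have $\hat f=g+\xi+\Phi$ with $\Phi:=\sum_{L_j\subset L}t_j\Psi^{L_j}$. Here $g+\xi$ is bounded and $\beta_L(\Phi)\le\beta_Q(\Psi)$ by scaling. So the parameters $\alpha_L$ exist and are uniformly bounded.

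Next, we claim that $\alpha_L\ge c$ whenever $L$ contains some $L_j$. Let $z_\alpha:=T^L_\alpha\hat f-g-[\hat f-g]_L$, so that $I_L(\alpha)$ equals $\|z_\alpha\|^2_{L^2(L)}$ up to an additive constant. For $\alpha\ge\beta_L(\hat f)$,
\[
\|z_\alpha\|_{L^2(L)}\le\|g\|_{L^2(L)}\le\tfrac12\|\Phi\|_2.
\]
The function $\Phi$ is orthogonal to $g$, to $\xi$, and to constants, and $TV(\Phi,L)=\|\Phi\|_2^2/c$. For $\alpha<c$, testing \eqref{e:opt} with $\Phi$ therefore gives $\int_Lz_\alpha\Phi\dd x>\frac12\|\Phi\|_2^2$. Thus $\|z_\alpha\|_{L^2(L)}>\frac12\|\Phi\|_2$, which proves the claim.

It follows that $\omega:=\omega_{\sL_k}$ is at least $c$ on the open set $O_k$ obtained by removing from $Q$ the closures of the $L_j$ of generation less than $k$. This set contains an open cylinder in the $x_1$-direction that contains $Z$. Applying \eqref{e:haar} in one dimension on the lines of $Z$, we get $2\langle\xi,w\rangle\le c\,TV(w,O_k)$. As $O_k$ is disjoint from the cubes $L'_j$ that appear in \eqref{e:cal}, the two estimates add up to
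\[
2\langle f^k+\xi-g^k,w\rangle\le TV_\omega(w),
\]
with equality for $w=g^k$. Hence $T_\omega(f^k+\xi)=g^k$, and $J(\sL_k)\to0$ as before.

Finally, suppose that $J(\sL)=0$ for some $\sL\in\bP$. By Lemma~\ref{l:inc}, every member of $\sL$ lies in some $L_j$, so $\omega_\sL=0$ on $Z$. Then $u_\sL=\xi\ne0=g$ a.e.\ on $Z$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{ABCM} F.~Andreu, C.~Ballester, V.~Caselles, and J.~M. Maz\'on. Minimizing total variation flow. \emph{Differential Integral Equations}, 14(3):321--360, 2001.

\bibitem{AJNO} P.~Athavale, R.~L. Jerrard, M.~Novaga, and G.~Orlandi. Weighted TV minimization and applications to vortex density models. \emph{J. Convex Anal.}, 24(4):1051--1084, 2017.

\bibitem{Baldi} A.~Baldi. Weighted BV functions. \emph{Houston J. Math.}, 27(3):683--705, 2001.

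\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall. Completely accretive operators. In \emph{Semigroup theory and evolution equations (Delft, 1989)}, pages 41--75. Dekker, 1991.

\bibitem{Cam} C.~S. Camfield. \emph{Comparison of BV norms in weighted Euclidean spaces and metric measure spaces}. PhD thesis, University of Cincinnati, 2008.

\bibitem{CDS} C.~V. Chung, J.~C. De los Reyes, and C.-B. Sch\"onlieb. Learning optimal spatially-dependent regularization parameters in total variation image denoising. \emph{Inverse Problems}, 33(7):074005, 2017.

\bibitem{DFFI} E.~Davoli, R.~Ferreira, I.~Fonseca, and J.~A. Iglesias. Dyadic partition-based training schemes for TV/TGV denoising. \emph{J. Math. Imaging Vision}, 66(6):1070--1108, 2024. Statement numbers refer to arXiv:2305.07150.

\bibitem{DS} J.~C. De los Reyes and C.-B. Sch\"onlieb. Image denoising: learning the noise model via nonsmooth PDE-constrained optimization. \emph{Inverse Probl. Imaging}, 7(4):1183--1214, 2013.

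\bibitem{DSV} J.~C. De los Reyes, C.-B. Sch\"onlieb, and T.~Valkonen. The structure of optimal parameters for image restoration problems. \emph{J. Math. Anal. Appl.}, 434(1):464--500, 2016.

\bibitem{EGS} M.~J. Ehrhardt, S.~Gazzola, and S.~J. Scott. On optimal regularization parameters via bilevel learning. arXiv:2305.18394, 2023.

\bibitem{HPR} M.~Hinterm\"uller, K.~Papafitsoros, and C.~N. Rautenberg. Analytical aspects of spatially adapted total variation regularisation. \emph{J. Math. Anal. Appl.}, 454(2):891--935, 2017.

\bibitem{KP} K.~Kunisch and T.~Pock. A bilevel optimization approach for parameter learning in variational models. \emph{SIAM J. Imaging Sci.}, 6(2):938--983, 2013.

\bibitem{Liu} P.~Liu. \emph{Variational and PDE methods for image processing}. PhD thesis, Carnegie Mellon University, 2017.

\bibitem{Meyer} Y.~Meyer. \emph{Oscillating patterns in image processing and nonlinear evolution equations}. American Mathematical Society, 2001.

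\bibitem{PPRV} V.~Pagliari, K.~Papafitsoros, B.~Rai\c{t}\u{a}, and A.~Vikelis. Bilevel training schemes in imaging for total variation-type functionals with convex integrands. \emph{SIAM J. Imaging Sci.}, 15(4):1690--1728, 2022.

\bibitem{ROF} L.~I. Rudin, S.~Osher, and E.~Fatemi. Nonlinear total variation based noise removal algorithms. \emph{Physica D}, 60:259--268, 1992.

\end{thebibliography}

\end{document}
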